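\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\dist}{\mathrm{dist}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Simpler Algorithm for Shortest Paths in\\ Weighted Geodesic Unit-Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points inside a simple $m$-gon, and join two of them if their geodesic distance is at most one, with that distance as the edge length. Brewer and Wang showed that single-source shortest paths in this graph can be computed deterministically in $O(m+n\log^2 n\log^2 m)$ time. Their proof develops a deletion-only range emptiness structure, an implicit weighted geodesic Voronoi diagram, and an extension of the logarithmic method. We give a short proof of the same bound that needs none of the three. The algorithm relaxes edges in batches, and its only geometric subroutine is offline weighted nearest neighbor searching, which we solve by a sweep with binary search in a list. Beyond standard properties of shortest paths, the geometry consists of one lemma about funnels.
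\end{abstract}

\section{Introduction}
\label{sec:intro}

A unit-disk graph records which pairs of a planar point set are within distance one. It models, for instance, the trips that a vehicle of limited range can make between charging stations. When the vehicle is confined to a polygon, distances have to be measured inside the polygon. The graph can have quadratically many edges, so a fast algorithm for route planning must avoid listing them.

\paragraph{Problem definition.}
The input is a simple polygon $P$ with $m$ vertices, a set $S\subset P$ of $n\ge 2$ \emph{sites}, and a source $s\in S$. We write $d(p,q)$ for the length of the shortest path from $p$ to $q$ within $P$. Sites $u$ and $v$ are \emph{neighbors} if $d(u,v)\le 1$. The \emph{weighted geodesic unit-disk graph} $G(S)$ joins each such pair by an edge of length $d(u,v)$. The single-source shortest path (SSSP) problem asks for a shortest path tree of $G(S)$ rooted at $s$.

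\paragraph{Related work.}
Without the polygon, Cabello and Jej\v{c}i\v{c}~\cite{CJ15} solved the problem in $O(n^{1+\epsilon})$ time. Wang and Xue~\cite{WX20} reached $O(n\log^2 n)$ using a grid, and Brewer and Wang~\cite{BW24} saved another factor of $\log\log n$.

The geodesic problem is due to Brewer and Wang~\cite{BW26}, whose main result is the bound $O(m+n\log^2 n\log^2 m)$~\cite[Theorem~4]{BW26}. Their algorithm handles one site at a time and is supported by three data structures~\cite[Sections~4--6]{BW26}. One adds delete-min operations to Bentley's logarithmic method~\cite{Ben79}. Another maintains the boundary of a union of geodesic disks under deletions. The third represents an additively weighted geodesic Voronoi diagram implicitly, extending work of Agarwal, Arge, and Staals~\cite{AAS18} on unweighted sites. Brewer and Wang~\cite{BW27} have since found a faster construction of the implicit diagram, based on a geodesic version of Fortune's sweep and a new point location method. It can take the place of the third structure.

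\subsection{Our results}
\label{sec:results}

We reprove the deterministic $O(m+n\log^2 n\log^2 m)$ bound, for all $m$ and $n$, without using any lemma of~\cite{BW26,BW27}; see Theorem~\ref{theo:sssp}. The contribution is the shorter proof, and we claim no speedup. The two results of~\cite{BW26} on unweighted graphs use different algorithms and are not revisited here.

We group the sites into layers by the integer part of their distance from $s$. Two rounds of edge relaxations settle a layer. Each round is a static problem, and it leads to two subproblems.

\paragraph{Subproblem 1: Offline weighted nearest neighbors.}
Weighted sites lie on one side of a diagonal of $P$, and query points lie on the other. We process the queries in order of the sum of their distances to the two ends of the diagonal. In this order we can maintain a shrinking list whose distances to the current query first decrease and then increase, so binary search finds the minimum. We need no description of bisectors and no point location in a geodesic diagram.

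\paragraph{Subproblem 2: Candidate sets.}
A round must know which sites to update. We show that it suffices to store, for each site and each relevant diagonal, one interval in a sorted list of sites. The interval contains all neighbors of the site across the diagonal, and it contains only sites at most four edges away. The intervals are computed once by the solution to Subproblem~1, and they replace the deletion-only structure.

\paragraph{Ideas from earlier work.}
The layering is the $\Delta$-stepping method of Meyer and Sanders~\cite{MS03} with $\Delta=1$. The shortcut argument in Lemma~\ref{lem:correct}, the comparison of weights in Lemma~\ref{lem:relax}, and the grid used inside triangles appear in Wang and Xue~\cite{WX20}. The reduction to diagonals follows~\cite{AAS18,BW26}. Section~\ref{sec:envelope} is the insertion procedure of~\cite[Section~6.3]{BW26}, with a different insertion order and a shorter analysis. Deleting the middle one of three consecutive list entries is the usual step of wavefront algorithms~\cite{For87,BW26}. We also use Megiddo's parametric search~\cite{Meg79} and the familiar exchange argument for crossing shortest paths.

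\paragraph{Outline.}
Section~\ref{sec:pre} collects the tools and proves the funnel lemma. Section~\ref{sec:weight} gives the algorithm. Sections~\ref{sec:nn} and~\ref{sec:cand} solve the two subproblems. Appendix~\ref{app:pq}, which the algorithm does not use, gives a short proof of the general priority-queue transformation of~\cite{BW26}.

\section{Preliminaries}
\label{sec:pre}

We work on a real RAM that finds the roots of a polynomial of bounded degree in constant time. Throughout, let
\[
\lambda=(\log n+\log m)\log m .
\]

\paragraph{Shortest paths.}
We use the following standard facts~\cite{LP84,PSR89}. The shortest path $\pi(p,q)$ in $P$ is unique, bends only at vertices of $P$, and varies continuously with $p$ and $q$. A locally shortest path is shortest. The function $d(p,\cdot)$ is convex along every shortest path. For a segment $\overline{ac}\subseteq P$, the paths $\pi(p,a)$ and $\pi(p,c)$ share a prefix and then separate for good. The region they enclose with $\overline{ac}$ is the \emph{funnel} of $p$ with \emph{base} $\overline{ac}$. The prolonged edges of the funnel cut the base, in order, into intervals. On each interval, $d(p,x)=d(p,r)+|rx|$ for one vertex $r$ of the funnel.

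\paragraph{The GH data structure.}
The structure of Guibas and Hershberger~\cite{GH89,Her91} (see also~\cite{OA20}) is built in $O(m)$ time. In $O(\log m)$ time it returns $d(p,q)$, a search tree of height $O(\log m)$ on $\pi(p,q)$ with prefix lengths, or the point where two paths from $p$ separate. Hence $O(\log m)$ time suffices to find where $\pi(p,q)$ first meets a diagonal separating $p$ from $q$. It also suffices for a \emph{funnel search}, that is, a whole binary search over the intervals on the base of a funnel. Once the outcomes of the earlier comparisons are fixed, every number that these queries compare or output is an algebraic function of bounded degree in the query coordinates.

\paragraph{Balanced polygon decomposition (BPD).}
In $O(m)$ time, $P$ can be cut recursively by diagonals into triangles so that the recursion tree has height $O(\log m)$, and so that a triangle containing a given point can be found in $O(\log m)$ time~\cite{Cha91,GH89,EGS86}.

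\paragraph{Parametric search.}
We need only the sequential form of Megiddo's technique~\cite{Meg79}.

\begin{lemma}\label{lem:param}
Let the \emph{red} points and the \emph{blue} points be disjoint relatively open subsets of a closed interval, whose endpoints are not both red and not both blue. Suppose that a procedure takes a point $y$ of the interval and, in time $T$, either \emph{succeeds} or correctly reports that $y$ is red or that $y$ is blue. Suppose that it branches only on signs of algebraic functions of $y$ of bounded degree. Then an input on which it succeeds can be found in $O(T^2)$ time.
\end{lemma}
\begin{proof}
We stop as soon as any run succeeds. After running the procedure at both endpoints, we have an interval $J$ with one red and one blue endpoint. Simulate the procedure for all interior points of $J$ at once. At each branch, run it at the $O(1)$ points of $J$ where the sign changes. These points subdivide $J$, and we replace $J$ by a part with one red and one blue endpoint. The simulation ends after $O(T^2)$ time with one outcome for the whole interior of $J$. By openness this interior contains points of both colors, so the outcome is success.
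\end{proof}

\paragraph{The funnel lemma.}
Let $e=\overline{z_0z_1}$ be a diagonal, ordered from $z_0$ to $z_1$. It splits $P$ into two closed \emph{sides} $P_L$ and $P_R$, each containing the shortest paths between its points. Put
\[
\tau(x)=d(z_0,x)+d(x,z_1).
\]
This function is convex along shortest paths and attains its minimum exactly on $e$.

\begin{lemma}\label{lem:funnel}
Let $p$ and $q$ lie on the same side of $e$, and let $\phi(z)=d(q,z)-d(p,z)$. Suppose that $\phi(b)>\max\{\phi(a),\phi(c)\}$ for points $a\le b\le c$ of $e$. Then the ray from $p$ that prolongs $\pi(q,p)$ first meets $e$ at a point $z^*\in\overline{ac}$, and $p\in\pi(q,z^*)$. Moreover, $p\notin\partial P$ and $\tau(p)<\tau(q)$.
\end{lemma}
\begin{proof}
If $\pi(p,b)$ met $\pi(q,a)$, exchanging their final parts would give $d(q,b)+d(p,a)\le d(q,a)+d(p,b)$, that is, $\phi(b)\le\phi(a)$. The same holds for $c$. So $\pi(p,b)$ avoids $\Pi=\pi(q,a)\cup\pi(q,c)$. In particular $p\ne q$, and $q\notin e$ because $b\notin\Pi$.

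Let $F$ be the funnel of $q$ with base $\overline{ac}$. The path $\pi(b,p)$ starts on the base, stays on the side containing $q$, and avoids $\Pi$. Hence $p\in F\setminus\Pi$, and so $p\notin\partial P$. Prolong $\pi(q,p)$ until it first meets $\partial F$, at $z^*$ (possibly $z^*=p$). The prolonged path is locally shortest, so it is $\pi(q,z^*)$. If $z^*$ were on $\Pi$, then by uniqueness $p$ would be too. Thus $z^*$ is on the base. Finally, $\tau(z^*)<\tau(q)$, and convexity along $\pi(q,z^*)$ gives $\tau(p)<\tau(q)$.
\end{proof}

\section{The weighted case in a simple polygon}
\label{sec:weight}

Let $\delta(v)$ be the distance from $s$ to $v$ in $G(S)$. The $i$th \emph{layer} is $S_i=\{v\in S: i\le\delta(v)<i+1\}$. Every reachable site lies in one of $S_0,\dots,S_{n-1}$.

\subsection{Algorithm description}

Set $\dist[s]=0$ and $\dist[v]=\infty$ for $v\ne s$. For $i=0,\dots,n-1$, \emph{phase} $i$ performs the following \emph{round} twice.
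\begin{enumerate}
\item Let $U=\{u\in S: i\le \dist[u]<i+1\}$, and set $w(u)=\dist[u]$ for $u\in U$.
\item For every site $v$ with a neighbor in $U$, find such a neighbor $u$ minimizing $w(u)+d(u,v)$. If this value is less than $\dist[v]$, assign it to $\dist[v]$ and make $u$ the parent of $v$.
\end{enumerate}

\subsection{Algorithm correctness}

\begin{lemma}\label{lem:correct}
In the second round of phase $i$, every $v\in S_i$ belongs to $U$ and has $w(v)=\dist[v]=\delta(v)$. In both rounds of phase $i$, we have $U\subseteq S_i$.
\end{lemma}
\begin{proof}
Clearly $\dist[v]\ge\delta(v)$ at all times. We use induction on $i$. Let $v\in S_i$, and take a shortest path from $s$ to $v$ in $G(S)$ with the fewest edges. Its vertices in $S_i$ form a suffix. If the suffix had three consecutive vertices $x,y,z$, then $d(x,z)\le\delta(z)-\delta(x)<1$, and $y$ could be skipped. So it has at most two vertices.

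The first of them is $s$ or follows a vertex of an earlier layer. By induction its label is correct when phase $i$ begins, so it belongs to $U$ in the first round. After that round the label of $v$ is correct. For the second claim, sites of earlier layers have labels below $i$, and all other sites outside $S_i$ have labels at least $i+1$.
\end{proof}

Thus the final labels are the distances, and the parents form a shortest path tree.

\subsection{Algorithm implementation and time analysis}

\paragraph{Groups.}
Assign each site to one triangle of the BPD that contains it. If the two subtrees of an internal node hold nonempty site sets $A$ and $B$, we form the two \emph{diagonal groups} $(A,B)$ and $(B,A)$. Here $A$ and $B$ lie on opposite sides of the diagonal of the node. If a leaf holds a nonempty set $A$, we form the \emph{triangle group} $(A,A)$. Every ordered pair of sites belongs to $A\times B$ for some group $(A,B)$. Each site occurs in $O(\log m)$ groups, and the groups are computed in $O(n\log m)$ time.

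\paragraph{Relaxing the edges of a group.}
The next lemma is proved in Section~\ref{sec:nn}. It ignores the restriction to neighbors.

\begin{lemma}\label{lem:nn}
Let $(A,B)$ be a group, let $U\subseteq A$ be a nonempty set with real weights $w$, and let $V\subseteq B$. In $O((|U|+|V|)\lambda)$ time we can find, for every $v\in V$, a site $u\in U$ minimizing $w(u)+d(u,v)$.
\end{lemma}

Restoring the restriction costs one logarithmic factor.

\begin{lemma}\label{lem:relax}
In the same setting, in $O((|U|+|V|)\lambda\log n)$ time we can find, for every $v\in V$, a \emph{neighbor} $u\in U$ minimizing $w(u)+d(u,v)$, or report that $v$ has no neighbor in $U$.
\end{lemma}
\begin{proof}
The case $|U|=1$ is immediate. Otherwise split $U$ by weight into a lighter half $U_1$ and a heavier half $U_2$. Lemma~\ref{lem:nn} with zero weights finds the set $V_1$ of sites of $V$ that have a neighbor in $U_1$. Recurse on $(U_1,V_1)$ and on $(U_2,V\setminus V_1)$. This settles $V\setminus V_1$.

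For $v\in V_1$, the recursion gives the best neighbor $u_1\in U_1$. One more call of Lemma~\ref{lem:nn}, on $(U_2,V_1)$, gives the best site $u_2\in U_2$, neighbor or not. If $w(u_2)+d(u_2,v)<w(u_1)+d(u_1,v)$, then $d(u_2,v)<d(u_1,v)\le 1$ because $w(u_2)\ge w(u_1)$, so $u_2$ is the answer. Otherwise $u_1$ is the answer. Each of the $O(\log n)$ recursion levels costs $O((|U|+|V|)\lambda)$.
\end{proof}

\paragraph{Choosing the sites to update.}
The set $V$ comes from the next lemma, proved in Section~\ref{sec:cand}.

\begin{lemma}\label{lem:cand}
For a group $(A,B)$, in $O((|A|+|B|)\lambda\log n)$ time we can compute a representation of \emph{candidate sets} $C(u)\subseteq B$, for $u\in A$, with the following properties.
\begin{enumerate}
\item $C(u)$ contains all neighbors of $u$ in $B$.
\item For each $v\in B$, only $O(1)$ layers contain a site $u$ with $v\in C(u)$.
\item For any $U\subseteq A$, the set $C(U)=\bigcup_{u\in U}C(u)$ can be listed in $O(|U|\log n+|C(U)|)$ time.
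\end{enumerate}
\end{lemma}

\paragraph{Summary.}
These lemmas give the bound of Brewer and Wang.

\begin{theorem}\label{theo:sssp}
Given $n$ sites in a simple polygon with $m$ vertices, a shortest path tree from any source in their weighted geodesic unit-disk graph can be computed deterministically in $O(m+n\log^2 n\log^2 m)$ time.
\end{theorem}
\begin{proof}
Build the GH data structure, the groups, and the candidate sets. Keep the labels in a balanced search tree, from which each round reads $U$. To perform the round, distribute the sites of $U$ to their groups. In each group $(A,B)$ with $U\cap A\ne\emptyset$, apply Lemma~\ref{lem:relax} to $U\cap A$ and $C(U\cap A)$. This covers every edge leaving $U$.

By Lemma~\ref{lem:correct} and Lemma~\ref{lem:cand}(2), a site takes part in $O(1)$ of these calls for each of its $O(\log m)$ groups. The total time, including preprocessing, is therefore
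\[
O(m+n\lambda\log n\log m)=O(m+n\log^2 n\log^2 m+n\log n\log^3 m).
\]
The last term is absorbed by the second if $m\le n^2$. Otherwise it is $O(\sqrt m\log^4 m)=O(m)$.
\end{proof}

\section{Offline weighted nearest neighbors}
\label{sec:nn}

We now prove Lemma~\ref{lem:nn}. In a triangle group distances are Euclidean. There, Fortune's algorithm for additively weighted Voronoi diagrams~\cite{For87} and point location~\cite{EGS86} take $O((|U|+|V|)\log n)$ time. So consider a diagonal $e$, with $U\subset P_L$ and $V\subset P_R$.

\subsection{Nearest sites along the diagonal}
\label{sec:envelope}

For $u\in U$ and $z\in e$, let $g_u(z)=w(u)+d(u,z)$.

\begin{lemma}\label{lem:envelope}
In $O(|U|\lambda)$ time we can divide $e$ into consecutive closed intervals $I_1,\dots,I_h$, where $h\le 2|U|$, and give each \emph{piece} $I_i$ an \emph{owner} $u_i\in U$ such that $g_{u_i}=\min_{u\in U}g_u$ on $I_i$.
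\end{lemma}
\begin{proof}
Insert the sites in nonincreasing order of $\tau$, keeping the pieces in a balanced search tree. Let $p$ be the next site. For each earlier site $q$, the function $\phi_q=g_q-g_p$ has two properties.

First, $\phi_q(b)\ge\min\{\phi_q(a),\phi_q(c)\}$ whenever $a\le b\le c$. Otherwise Lemma~\ref{lem:funnel}, with $p$ and $q$ exchanged, would give $\tau(q)<\tau(p)$. So each set $\{\phi_q>0\}$ is an interval. Their intersection $W$, where $p$ beats all earlier sites, is an interval too.

Second, a maximizer $z_q$ of $\phi_q$ can be found in $O(\log m)$ time by testing $z_0$, $z_1$, and the first point $z^*$, if any, where the ray from $p$ prolonging $\pi(q,p)$ meets $e$. Indeed, if neither endpoint is a maximizer, then Lemma~\ref{lem:funnel} gives $d(q,z^*)-d(p,z^*)=d(q,p)$, which is the largest value the triangle inequality allows.

We look for a point of $W$ by binary search on the pieces. At a piece $I$ with owner $q$, let $z$ be the point of $I$ closest to $z_q$. If $\phi_q(z)>0$, then $z\in W$. Otherwise the interval $\{\phi_q>0\}$, which contains $z_q$ unless it is empty, misses $I$. Then $W$ is empty or lies beyond $I$ in the direction of $z_q$. The search takes $O(\log n\log m)$ time. If it fails, then $W=\emptyset$ and nothing changes.

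If it finds $z\in W$, walk from $z$ in each direction over the endpoints of pieces, until one is not in $W$ or $e$ ends. In the former case, let $q$ own the last piece traversed. On this piece $\phi_q$ passes from positive to nonpositive. Lemma~\ref{lem:param}, with the two signs as colors, finds a zero in between in $O(\log^2 m)$ time, and the walk stops there. The interval between the two stops contains $W$. By the first property, $p$ is a nearest site throughout it, so it becomes a piece owned by $p$. An insertion creates at most two endpoints and removes those it passes, so all walks together take $O(|U|)$ steps.
\end{proof}

\subsection{Distances through a piece}

Write $g_i=g_{u_i}$. For $x\in P_R$ define
\[
f_i(x)=\min_{z\in I_i}\bigl(g_i(z)+d(z,x)\bigr).
\]
Every path from $U$ to $x$ meets $e$, so $\min_i f_i(x)=\min_{u\in U}(w(u)+d(u,x))$. Also $f_i(x)\ge w(u_i)+d(u_i,x)$. It therefore suffices to find, for each $v\in V$, an index $i$ minimizing $f_i(v)$.

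Each $f_i$ is $1$-Lipschitz with respect to $d$. The function $g_i(z)+d(z,x)$ is convex in $z\in e$, and it is minimized at the first point $\kappa_i(x)$ of $\pi(u_i,x)$ on $e$. So its minimum over $I_i$ is attained at the point $\zeta_i(x)$ of $I_i$ closest to $\kappa_i(x)$. Thus $\zeta_i(x)$ and $f_i(x)$ take $O(\log m)$ time to compute.

The map $\kappa_i$, and hence $\zeta_i$, is continuous. If no shortest path from $u_i$ runs along $e$, then $\kappa_i(x)$ is the only point of $\pi(u_i,x)\cap e$, and the claim follows from the continuity of shortest paths. If one does, then either it starts on $e$, or it enters $e$ at an endpoint and can be prolonged over all of $e$. In both cases $\kappa_i$ is constant.

\paragraph{Ties.}
From now on we add $i\varepsilon$ to $g_i$, and so to $f_i$. For all small $\varepsilon>0$ and every $v\in V$, the values $f_i(v)$ are distinct, and the minimizing index is also minimizing for $\varepsilon=0$. We keep $\varepsilon$ symbolic. Every number compared below is an algebraic function of $\varepsilon$ of bounded degree, so each comparison is resolved for $\varepsilon\to0^+$ in constant time.

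\subsection{The sweep}

A \emph{threshold} for indices $i<j<k$ is a value $t\in[-\infty,\infty]$ such that, for all $x\in P_R$,
\begin{align}
\tau(x)\ge t&\ \Longrightarrow\ f_j(x)\ge\min\{f_i(x),f_k(x)\},\label{eq:late}\\
\tau(x)< t&\ \Longrightarrow\ f_j(x)\le\max\{f_i(x),f_k(x)\}.\label{eq:early}
\end{align}

\begin{lemma}\label{lem:threshold}
Any three indices $i<j<k$ have a threshold, and one can be computed in $O(\log^2 m)$ time.
\end{lemma}

\paragraph{Proving Lemma~\ref{lem:nn}.}
We first show how thresholds answer the queries. Keep a list $L$, initially $1,\dots,h$, in a balanced search tree. Keep in a heap a threshold for every three consecutive entries of $L$. Process the sites $v\in V$ in nondecreasing order of $\tau$. As long as some triple has a threshold at most $\tau(v)$, delete its middle entry from $L$ and update the $O(1)$ affected triples.

By~\eqref{eq:late}, a deleted index is not the minimizer for $v$ or for any later query. When the deletions stop, \eqref{eq:early} says that the sequence $(f_i(v))_{i\in L}$ of distinct values has no interior local maximum. So it decreases and then increases, where either part may be empty. Binary search finds its minimum in $O(\log n\log m)$ time. We compute $O(h)$ thresholds in all, so the total time is $O((|U|+|V|)\lambda)$.\qed

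\subsection{Computing a threshold}

It remains to prove Lemma~\ref{lem:threshold}. Fix $i<j<k$, and put $\alpha=f_j-f_i$ and $\beta=f_j-f_k$. We need a value $t$ such that $\tau<t$ wherever $\alpha,\beta<0$, and $\tau\ge t$ wherever $\alpha,\beta>0$.

\begin{lemma}\label{lem:order}
If $p,q\in P_R$ satisfy $\alpha(p)<\alpha(q)$ and $\beta(p)<\beta(q)$, then $\tau(p)<\tau(q)$ and $p\notin\partial P$.
\end{lemma}
\begin{proof}
Let $a=\zeta_i(q)$, $b=\zeta_j(p)$, $c=\zeta_k(q)$, and $\phi=d(q,\cdot)-d(p,\cdot)$. Then $a\le b\le c$, and
\[
\phi(a)\le f_i(q)-f_i(p)<f_j(q)-f_j(p)\le\phi(b).
\]
The outer inequalities hold because $a$ attains $f_i(q)$ and $b$ attains $f_j(p)$. The middle one is $\alpha(p)<\alpha(q)$. Likewise $\phi(c)<\phi(b)$, so Lemma~\ref{lem:funnel} applies.
\end{proof}

\paragraph{Certificates.}
Call $x\in P_R$ a \emph{certificate} in any of the following cases. In each, Lemma~\ref{lem:order} supplies a threshold.
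\begin{enumerate}
\item[(C1)] $\alpha(x)=\beta(x)=0$. Take $t=\tau(x)$.
\item[(C2)] $x\in e$ and $\alpha(x),\beta(x)\ge0$. Since $x$ minimizes $\tau$, no point has $\alpha,\beta<0$. Take $t=-\infty$.
\item[(C3)] $x\in\partial P$ and $\alpha(x),\beta(x)\le0$. No point has $\alpha,\beta>0$. Take $t=\infty$.
\end{enumerate}
We search for a certificate by applying Lemma~\ref{lem:param} to the chain $\Gamma=\partial P\cap P_R$, parametrized edge by edge from $z_0$ to $z_1$.

\paragraph{The colors.}
For $y\in\Gamma$, let $\gamma_y=\pi(\zeta_j(y),y)$. This path attains $f_j(y)$, so $f_j$ grows at unit rate along it. Since $f_i$ and $f_k$ are $1$-Lipschitz, $\alpha$ and $\beta$ are nondecreasing along $\gamma_y$. Call $y$ red if $\gamma_y$ has a point with $\alpha>0>\beta$, and blue if it has a point with $\beta>0>\alpha$. By monotonicity no $y$ has both colors. Both sets are open because $\gamma_y$ varies continuously with $y$.

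We next check the endpoints. For any $x\in P_R$, the point $b=\zeta_j(x)$ lies between $a=\zeta_i(z_1)$ and $z_1$. Hence
\[
f_i(x)+f_j(z_1)\le\bigl(g_i(a)+|ab|+d(b,x)\bigr)+\bigl(g_j(b)+|bz_1|\bigr)=f_i(z_1)+f_j(x).
\]
So $\alpha$ is smallest at $z_1$, and symmetrically $\beta$ is smallest at $z_0$. If $\alpha(z_1)\ge0$ or $\beta(z_0)\ge0$, we return $t=-\infty$. Otherwise, by monotonicity, $z_1$ is not red and $z_0$ is not blue.

\paragraph{The procedure.}
Given $y$, let $\sigma$ be the first edge of $\gamma_y$ (a point if $\gamma_y$ is a point). It starts on $e$ and ends on $\partial P$. Let $x$ be the first point of $\sigma$ with $\alpha,\beta\ge0$, or the end of $\sigma$ if there is none. The procedure succeeds if $x$ is a certificate.

Suppose it is not. Since (C1) and (C3) fail, $\alpha(x)>0$ or $\beta(x)>0$. Since (C2) fails, $\min\{\alpha,\beta\}$ is negative at $x$ or at the points of $\sigma$ just before $x$. By continuity, $y$ is red if $\alpha(x)>0$ and blue if $\beta(x)>0$. The procedure reports this color.

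\paragraph{Running time.}
To compute $x$, it suffices by monotonicity to find the first point $x_\alpha$ of $\sigma$ with $\alpha\ge0$, and likewise for $\beta$. At each point, $\zeta_i$ equals $\kappa_i$ or an endpoint of $I_i$. So $f_i$ agrees there with one of three fixed functions of the form $\psi=\text{constant}+d(r,\cdot)$, where $r$ is $u_i$ or an endpoint of $I_i$. Along $\sigma$, the function $f_j$ is linear and each $f_j-\psi$ is nondecreasing. A funnel search from $r$, followed by solving one equation, gives the first point of $\sigma$ with $f_j\ge\psi$, if there is one.

If $x_\alpha$ exists and is not the start of $\sigma$, it is one of these three points. Indeed, some $\psi$ agrees with $f_i$ at earlier points arbitrarily close to $x_\alpha$, and hence also at $x_\alpha$. So we evaluate $\alpha$ at the start of $\sigma$ and at the three points, and take the first with $\alpha\ge0$.

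The procedure thus locates the edge of $\Gamma$ containing $y$ and makes $O(1)$ GH queries and funnel searches. It takes $O(\log m)$ time, and its tests have bounded degree in $y$. Lemma~\ref{lem:param} finds a certificate in $O(\log^2 m)$ time, which proves Lemma~\ref{lem:threshold}.\qed

\section{Candidate sets}
\label{sec:cand}

We now prove Lemma~\ref{lem:cand}.

\paragraph{Triangle groups.}
Sort the sites of $A$ into the cells of a grid of side length $1/2$.\footnote{No floor function is needed. Sites at Euclidean distance more than $n$ from $s$ are unreachable and can be discarded at the outset. The cell of any other site is found by binary search in $O(\log n)$ time.} Let $C(u)$ consist of the sites of $A$ in the $5\times5$ block of cells centered at the cell of $u$. Properties (1) and (3) are clear. The sites of $A$ in one cell are pairwise neighbors, because the triangle is convex, so they meet at most two layers. This gives (2).

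\paragraph{Diagonal groups.}
Let $e$ be the diagonal. By Lemma~\ref{lem:relax}, find the sites $v\in B$ that have a neighbor in $A$, and fix one such neighbor $v'$ for each. Let $z_v$ be a point where $\pi(v,v')$ meets $e$, and sort these sites by $z_v$. For $u\in A$, let $C(u)$ be the interval of this list from the first neighbor of $u$ to the last, or the empty set if $u$ has no neighbor in $B$.

All first neighbors are found by one call of Lemma~\ref{lem:relax} in the group $(B,A)$, in which the site of rank $r$ has weight $2r$. The weights $-2r$ give the last neighbors. Property (1) holds by definition, and (3) is obtained by sorting and merging intervals. Since edges have length at most one, (2) follows from the next lemma.

\begin{lemma}\label{lem:hops}
If $v\in C(u)$, then $G(S)$ has a path from $u$ to $v$ with at most four edges.
\end{lemma}
\begin{proof}
Let $v_1$ and $v_2$ be the first and last neighbors of $u$. For each of the four edges of the walk $v_1',v_1,u,v_2,v_2'$, pick a point where its shortest path in $P$ meets $e$, taking $z_{v_1}$ for the first edge and $z_{v_2}$ for the last. The point $b=z_v$ lies between $z_{v_1}$ and $z_{v_2}$, and hence between the points $a$ and $c$ of two consecutive edges. Let $q\in\{v_1,u,v_2\}$ be the vertex of the walk between these edges. Write $\{p,p'\}=\{v,v'\}$, with $p$ on the same side as $q$, and let $\phi=d(q,\cdot)-d(p,\cdot)$.

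If $\phi(b)>\max\{\phi(a),\phi(c)\}$, then Lemma~\ref{lem:funnel} and convexity give
\[
d(q,p)\le d(q,z^*)\le\max\{d(q,a),d(q,c)\}\le 1 .
\]
Otherwise, say $\phi(b)\le\phi(a)$, and let $qq'$ be the edge for which $a$ was picked. Then
\begin{align*}
d(q,p')+d(p,q')&\le d(q,b)+d(b,p')+d(p,a)+d(a,q')\\
&\le d(p,b)+d(b,p')+d(q,a)+d(a,q')=d(p,p')+d(q,q')\le2,
\end{align*}
so $d(q,p')\le1$ or $d(p,q')\le1$. In every case both $p$ and $p'$ are within three edges of $q$, and hence within four edges of $u$.
\end{proof}

This completes the proofs of Lemma~\ref{lem:cand} and Theorem~\ref{theo:sssp}.

\appendix
\section{A remark on priority-queue updates}
\label{app:pq}

The general transformation in~\cite[Theorem~5]{BW26} is not needed above, but it too has a short proof, in the manner of the semi-online technique of Dobkin and Suri~\cite{DS91}. A searching problem is \emph{decomposable} if the answers for two disjoint sets determine the answer for their union in constant time.

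\begin{theorem}
Suppose that a decomposable searching problem has a static structure with construction time $T(n)$, space $M(n)$, and query time $Q(n)$, where $T(n)/n$, $M(n)/n$, and $Q(n)$ are nondecreasing. Then insertions and deletions of the element of minimum key can be supported in $O(T(n)\log n/n)$ amortized time, with $O(M(n))$ space and $O(Q(n)\log n)$ query time.
\end{theorem}
\begin{proof}
Elements that are in no static structure form the \emph{pool}. A \emph{block} of level $i$ consists of $2^i$ consecutive updates and is handled as follows. Move all but the $2^i$ smallest elements of the pool into a new static structure. None of the moved elements has to be deleted during the block. If $i=0$, perform the update on the pool. Otherwise handle two blocks of level $i-1$. Finally, return the moved elements to the pool.

When the pool is the whole set, of size $n\ge2$, start a block of level $\ell=\lfloor\log_2 n\rfloor-1$ (smaller sets are handled directly). A block of level $i<\ell$ starts with at most $3\cdot2^i$ elements in the pool. So each level costs $O(T(n)/n)$ per update. At any time the set is partitioned into $O(\log n)$ static structures and a pool of constant size, which gives the space and query bounds.
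\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AAS18} P.~K. Agarwal, L.~Arge, and F.~Staals. Improved dynamic geodesic nearest neighbor searching in a simple polygon. In \emph{Proc. 34th SoCG}, 2018. arXiv:1803.05765.

\bibitem{Ben79} J.~L. Bentley. Decomposable searching problems. \emph{Inform. Process. Lett.}, 8:244--251, 1979.

\bibitem{BW24} B.~W. Brewer and H.~Wang. An improved algorithm for shortest paths in weighted unit-disk graphs. In \emph{Proc. 36th CCCG}, 2024. arXiv:2407.03176.

\bibitem{BW26} B.~W. Brewer and H.~Wang. Shortest paths in geodesic unit-disk graphs. arXiv:2603.24872, 2026. Preliminary version in \emph{Proc. 42nd SoCG}, 2026.

\bibitem{BW27} B.~W. Brewer and H.~Wang. Implicit additively weighted geodesic Voronoi diagrams and applications. arXiv:2610.42075, 2026. To appear in \emph{Proc. 38th SODA}, 2027.

\bibitem{CJ15} S.~Cabello and M.~Jej\v{c}i\v{c}. Shortest paths in intersection graphs of unit disks. \emph{Comput. Geom.}, 48:360--367, 2015.

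\bibitem{Cha91} B.~Chazelle. Triangulating a simple polygon in linear time. \emph{Discrete Comput. Geom.}, 6:485--524, 1991.

\bibitem{DS91} D.~Dobkin and S.~Suri. Maintenance of geometric extrema. \emph{J. ACM}, 38:275--298, 1991.

\bibitem{EGS86} H.~Edelsbrunner, L.~J. Guibas, and J.~Stolfi. Optimal point location in a monotone subdivision. \emph{SIAM J. Comput.}, 15:317--340, 1986.

\bibitem{For87} S.~Fortune. A sweepline algorithm for Voronoi diagrams. \emph{Algorithmica}, 2:153--174, 1987.

\bibitem{GH89} L.~J. Guibas and J.~Hershberger. Optimal shortest path queries in a simple polygon. \emph{J. Comput. System Sci.}, 39:126--152, 1989.

\bibitem{Her91} J.~Hershberger. A new data structure for shortest path queries in a simple polygon. \emph{Inform. Process. Lett.}, 38:231--235, 1991.

\bibitem{LP84} D.~T. Lee and F.~P. Preparata. Euclidean shortest paths in the presence of rectilinear barriers. \emph{Networks}, 14:393--410, 1984.

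\bibitem{Meg79} N.~Megiddo. Combinatorial optimization with rational objective functions. \emph{Math. Oper. Res.}, 4:414--424, 1979.

\bibitem{MS03} U.~Meyer and P.~Sanders. $\Delta$-stepping: a parallelizable shortest path algorithm. \emph{J. Algorithms}, 49:114--152, 2003.

\bibitem{OA20} E.~Oh and H.-K. Ahn. Voronoi diagrams for a moderate-sized point-set in a simple polygon. \emph{Discrete Comput. Geom.}, 63:418--454, 2020.

\bibitem{PSR89} R.~Pollack, M.~Sharir, and G.~Rote. Computing the geodesic center of a simple polygon. \emph{Discrete Comput. Geom.}, 4:611--626, 1989.

\bibitem{WX20} H.~Wang and J.~Xue. Near-optimal algorithms for shortest paths in weighted unit-disk graphs. \emph{Discrete Comput. Geom.}, 64:1141--1166, 2020.

\end{thebibliography}

\end{document}
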